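# Input-Output Performance of Saddle-Point Algorithms for General Convex Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson-Porco, Poolla, Monshizadeh and Dörfler computed the $\mathcal H_2$ norm of the saddle-point method for equality-constrained programs with a diagonal, positive definite quadratic cost. We show that their formula remains exact for nonsmooth, merely convex costs and convex inequality constraints, once the output energy is read as the energy dissipated by the algorithm. For nondegenerate noise, the formula holds if and only if the algorithm has a stationary distribution. This happens if and only if the KKT set is bounded and an explicit eigenvector test is passed. When the test fails we give the exact correction, and when the KKT set contains a ray we show that the long-run performance may fail to exist. We also find the exact worst-case variance of the augmented method under cost disturbances, and apply the results to resource allocation with capacity limits.

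## I. Introduction

The saddle-point method solves a convex program by descending its Lagrangian in the decision variables and ascending it in the multipliers [2]. The updates are often local, which makes the method a common template for distributed controllers. Such controllers run indefinitely on noisy data, so their steady-state response to noise is a basic measure of quality.

Simpson-Porco, Poolla, Monshizadeh and Dörfler [1] computed this response for the cost $\frac12x^{\sf T}Qx+c^{\sf T}x$, with $Q\succ0$ diagonal, and the constraints $Sx=W_bb$. Let white noise of strengths $t_c$ and $t_b$ perturb $c$ and $b$, and let $\mathcal T_x,\mathcal T_\nu$ be the time constants of the algorithm. By [1, Theorem III.1], the squared $\mathcal H_2$ norm to the output $z=Q^{1/2}(x-x^\star)$ is

$$H_0:=\frac{t_c^2}{2}\mathrm{Tr}(\mathcal T_x^{-1})+\frac{t_b^2}{2}\mathrm{Tr}(W_b^{\sf T}\mathcal T_\nu^{-1}W_b).\tag{1}$$

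That paper leaves inequality constraints and non-quadratic costs open. It also suggests that the linear-quadratic problem should be a best case.

The nonlinear results known to us are mainly upper bounds under strong convexity. They include input-to-state stability [3], $\mathscr L_2$-gain bounds [4], and variance bounds from integral quadratic constraints [5]. Stationary distributions are obtained under strong monotonicity in [6] and, for related learning dynamics, in [7], which also proves escape in the lossless case. General monotone inclusions are treated in [8], with square-integrable noise intensity. The closest work without strong convexity is that of Holding and Lestas [9]. They describe the noise-free limiting motions, and show for smooth dynamics that the variance diverges if these motions contain a full line. Three questions remain:

(i) for which convex programs does persistent noise lead to a steady state?

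(ii) when is (1) still exact, and what replaces it otherwise?

(iii) is the quadratic cost a best case or a worst case?

*Contributions:* First, Theorem III.1 answers (i) and (ii) with a necessary and sufficient condition. It also gives an exact formula whenever the KKT set is bounded modulo a subspace, and Proposition III.3 shows that this hypothesis cannot be dropped. No smoothness, strict convexity, or convergence of the noise-free algorithm is assumed. The inequality "performance $\le H_0$" is immediate from Itô's formula. The work lies in proving equality, since the usual quadratic Lyapunov function has no negative drift in the multipliers. We instead show that any nonexpansive flow approaches its undamped directions at linear speed, which outruns the $\sqrt t$ growth of the noise. Deducing stochastic stability from a noise-free model is an established strategy [10], [11]; here no decay estimate has to be assumed.

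Second, Corollary III.2 and Theorem IV.1 answer (iii): among programs with at least a given curvature, the quadratic one is the worst case. Third, Section V treats resource allocation with general convex costs on any connected graph.

*Notation:* $|\cdot|$ is the Euclidean norm, $|x|_Q^2=x^{\sf T}Qx$, $\|\cdot\|_F$ is the Frobenius norm, and $N_{\mathcal K}$ is the normal cone of a convex set $\mathcal K$.

## II. Saddle-Point Methods and Nonlinear $\mathcal H_2$ Performance

### A. Review of the Projected Saddle-Point Method

Consider the program

$$\underset{x\in\mathbb R^{n_x}}{\text{minimize}}\quad f(x)+c^{\sf T}x\qquad\text{subject to}\quad Sx=b_e,\quad g(x)\le b_g,\tag{2}$$

where $S\in\mathbb R^{n_r\times n_x}$ and $\mathrm{col}(b_e,b_g)=W_bb$. The function $f:\mathbb R^{n_x}\to\mathbb R\cup\{+\infty\}$ is closed and convex, and its domain has nonempty interior. The components of $g:\mathbb R^{n_x}\to\mathbb R^{n_g}$ are convex. With $h(x)=\mathrm{col}(Sx,g(x))$ and $\nu=(\nu_e,\nu_g)\in\mathcal K:=\mathbb R^{n_r}\times\mathbb R_+^{n_g}$, the Lagrangian is

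$$L(x,\nu)=f(x)+c^{\sf T}x+\nu^{\sf T}(h(x)-W_bb).$$

For $w=(x,\nu)$, the operator

$$\mathcal M(w)=\partial_xL(x,\nu)\times\big(W_bb-h(x)+N_{\mathcal K}(\nu)\big)$$

is maximal monotone [12]. Its zeros form the KKT set $\mathcal Z$. We assume throughout that $\mathcal Z\neq\emptyset$, and fix $w^\star=(x^\star,\nu^\star)\in\mathcal Z$.

Let $\mathcal T=\mathrm{blkdiag}(\mathcal T_x,\mathcal T_\nu)\succ0$ be diagonal, with $\mathcal T_\nu=\mathrm{blkdiag}(\mathcal T_e,\mathcal T_g)$. Perturbing $c$ and $b$ as in [1] gives

$$\mathcal T\,dw+\mathcal M(w)\,dt\ni B\,d\beta,\qquad B=-\mathrm{blkdiag}(t_cI,\,t_bW_b),\tag{3}$$

where $\beta$ is a standard Brownian motion and $t_c,t_b\ge0$. In the coordinates $Y=\mathcal T^{1/2}(w-w^\star)$ this reads

$$dY+A(Y)\,dt\ni\sigma\,d\beta,\qquad\sigma=\mathcal T^{-1/2}B.\tag{4}$$

Here $A$ is maximal monotone, $0\in A(0)$, and $\frac12\|\sigma\|_F^2=H_0$. The closure $\mathcal D$ of the domain of $A$ is convex and has nonempty interior.

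We use the following theorem of Cépa [13]. For each $y\in\mathcal D$ there is a unique pair $(Y,K)$ of continuous adapted processes, with $Y\in\mathcal D$ and $K$ of locally bounded variation, such that

$$Y_t=y+\sigma\beta_t-K_t,\qquad Y_0=y,\qquad (Y_t-a_t)^{\sf T}(dK_t-p_t\,dt)\ge0\tag{5}$$

for every continuous path $(a_t,p_t)$ in the graph of $A$. The same holds when a Lipschitz drift is added. Any two solutions, with the same or different inputs, satisfy $(Y-Y')^{\sf T}(dK-dK')\ge0$.

Thus $Y$ is a Markov process, and the distance between two solutions driven by the same noise is nonincreasing. In particular, the noise-free flow $\phi_t:\mathcal D\to\mathcal D$ is nonexpansive and fixes $0$. Initial states are deterministic unless stated otherwise.

### B. System Performance as Dissipated Energy

Put $k=\mathcal T^{1/2}K$, so that $dk$ is the selection of $\mathcal M(w)\,dt$ realized by the algorithm. We define the dissipated energy and the performance by

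$$\mathcal E(t)=\int_0^t(w-w^\star)^{\sf T}dk=\int_0^tY^{\sf T}dK,\qquad \mathcal J=\lim_{t\to\infty}\frac{\mathbb E\,\mathcal E(t)}{t},\tag{6}$$

when the limit exists. By (5), $\mathcal E$ is nondecreasing. If $f$ is differentiable and $n_g=0$, then

$$d\mathcal E=(x-x^\star)^{\sf T}\big(\nabla f(x)-\nabla f(x^\star)\big)\,dt.\tag{7}$$

In the setting of [1] this is $|z|^2dt$, so $\mathcal J$ is the squared $\mathcal H_2$ norm studied there. Lemma II.2 gives $\mathbb E|k_t|=O(\sqrt t)$, so $\mathcal J$ does not depend on the choice of $w^\star$.

### C. Undamped Directions

Let $\Omega$ be the set of all $\omega$-limit points of $\phi$, and define the cone of *undamped directions*

$$C=\{v:\ sv\in\Omega\text{ for all }s\ge0\}.$$

Let $V=\operatorname{span}C$, let $P$ be the orthogonal projector onto $V$, and put $\Pi=I-P$ and $d_C=\operatorname{dist}(\cdot,C)$. Part (a) of the next lemma is classical [14], [9]; we include its short proof.

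**Lemma II.1 (Noise-Free Dynamics).**

(a) *The set $\Omega$ is closed and convex. There is a skew-symmetric matrix $\Lambda$ such that $\phi_t=e^{t\Lambda}$ on $\Omega$, and $e^{t\Lambda}\Omega=\Omega$ for all real $t$. Moreover, $\operatorname{dist}(\phi_ty,\Omega)\to0$ uniformly for $y$ in bounded sets.*

(b) *For each $\varepsilon\in(0,1)$ there is $N$ such that $d_C(\phi_ty)\le\varepsilon|y|+N$ whenever $t\ge N(1+|y|)$.*

*Proof of Lemma II.1:* (a) By the Arzelà–Ascoli theorem, choose $t_j\to\infty$ with $s_j=t_{j+1}-t_j\to\infty$ and $\phi_{t_j}\to\psi$ locally uniformly. Along a subsequence, $\phi_{s_j}\to r$ locally uniformly. Then $r$ is nonexpansive, commutes with the flow, and satisfies $r\circ\psi=\psi$. Its fixed-point set $\Omega'$ is therefore closed, convex and forward invariant, and contains $\psi(\mathcal D)$.

The distance from $\phi_ty$ to $\Omega'$ is nonincreasing. Along $t_j$ it tends to zero, uniformly on bounded sets. Each point of $\Omega'$ is a limit point of its own orbit, so $\Omega'=\Omega$.

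For $a,a'\in\Omega$ we have

$$|a-a'|=\lim_j|\phi_{s_j}a-\phi_{s_j}a'|\le|\phi_ta-\phi_ta'|\le|a-a'|.$$

Since $\phi_t0=0$, the flow preserves inner products on $\Omega$. It thus extends to a continuous semigroup $e^{t\Lambda}$ of linear isometries of $\operatorname{span}\Omega$. Set $\Lambda=0$ on $\Omega^\perp$. Finally, $e^{-t\Lambda}a=\lim_je^{(s_j-t)\Lambda}a\in\Omega$.

(b) By (a), $C$ is the recession cone of $\Omega$ and $e^{t\Lambda}C=C$. Hence $d_C$ is nonincreasing along the flow. There is $R>0$ such that

$$|a|\le R,\quad\operatorname{dist}(a,\Omega)\le1\quad\Longrightarrow\quad d_C(a)\le\varepsilon^2R/4.$$

Otherwise a sequence $a_j/R_j$, with $R_j\to\infty$, would converge to a recession direction of $\Omega$ outside $C$. By (a), choose $\tau>0$ with $\operatorname{dist}(\phi_\tau a,\Omega)\le1$ for all $a\in\mathcal D$ with $|a|\le R$.

Let $|y|\ge R$, and put $a=Ry/|y|\in\mathcal D$, $y'=\phi_\tau y$ and $a'=\phi_\tau a$. Suppose that $d_C(y')>\varepsilon|y'|$, and let $e=y'/|y'|$. Then $e^{\sf T}v\le\sqrt{1-\varepsilon^2}\,|v|$ for all $v\in C$, so

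$$e^{\sf T}a'\le R\sqrt{1-\varepsilon^2}+\varepsilon^2R/4\le R-\varepsilon^2R/4.$$

Nonexpansiveness gives $|y|-R\ge|y'-a'|\ge|y'|-e^{\sf T}a'$. Therefore $|y'|\le|y|-\varepsilon^2R/4$.

Within $1+4|y|/(\varepsilon^2R)$ steps of length $\tau$, the orbit must thus reach a point with norm below $R$ or with $d_C\le\varepsilon|y|$. Monotonicity of $d_C$ completes the proof. $\square$

Let $\kappa=1+\|\sigma\|_F^2$.

**Lemma II.2 (Effect of the Noise).** *There is $N_0$, depending only on $\kappa$, such that for all $y\in\mathcal D$ and $t,\alpha>0$,*

$$\mathbb E\sup_{s\le t}|Y_s-\phi_sy|^4\le N_0t^2,\qquad \mathbb E\,e^{\alpha|Y_t-\phi_ty|}\le\exp\big(\tfrac32\alpha\sqrt{\kappa t}+\tfrac12\alpha^2\kappa t\big).\tag{8}$$

*Moreover, $\mathbb E\sup_{s\le t}d_C(Y_s)^2=o(t)$ as $t\to\infty$.*

*Proof of Lemma II.2:* Apply Itô's formula to $u_s=(\kappa t+|Y_s-\phi_sy|^2)^{1/2}$. The contribution of $K$ and its noise-free counterpart is nonpositive by monotonicity. The Hessian of $(\kappa t+|\cdot|^2)^{1/2}$ is at most $(\kappa t)^{-1/2}I$. Hence $u_s\le\frac32\sqrt{\kappa t}+M_s$ for $s\le t$, where $M$ is a continuous martingale with $\langle M\rangle_s\le\kappa s$. The Burkholder–Davis–Gundy inequality and the exponential supermartingale give (8). In particular, $Y_t^*:=\sup_{s\le t}|Y_s|$ satisfies $\mathbb E(Y_t^*)^4=O(t^2)$.

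Fix an integer $n\ge2$, take $N$ from Lemma II.1(b) with $\varepsilon=1/n$, and let $\Delta=t/n$. For $0\le j<n$ put

$$\zeta_j=\sup_{0\le s\le2\Delta}|Y_{j\Delta+s}-\phi_s(Y_{j\Delta})|.$$

For $s\le\Delta$ we have $d_C(Y_s)\le|y|+\zeta_0$. For $s\in[\Delta,t]$, choose $j$ with $s-j\Delta\in[\Delta,2\Delta]$ and apply Lemma II.1(b) from $Y_{j\Delta}$. This yields

$$\sup_{s\le t}d_C(Y_s)\le|y|+N+\max_j\zeta_j+\frac{Y_t^*}{n}+Y_t^*\,\mathbf 1\{N(1+Y_t^*)>\Delta\}.$$

By the Markov property and (8), $\mathbb E\max_j\zeta_j^4\le4N_0t^2/n$. The fourth-moment bound on $Y_t^*$ shows that the last term is bounded in $L^2$ as $t\to\infty$. Take $L^2$ norms, divide by $\sqrt t$, and let $t\to\infty$ and then $n\to\infty$. $\square$

We next express $C$ through the data of (2). Let $\mathcal F$ be the subspace of directions $\xi$ along which $f$ is affine and $g$ is constant. It suffices to check these properties on one line contained in $\operatorname{dom}f$; they then hold on all parallel lines meeting $\operatorname{dom}f$ [15, Section 8]. The matrix

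$$G=\mathcal T_x^{-1}S^{\sf T}\mathcal T_e^{-1}S$$

is diagonalizable over $\mathbb R$. Let $\mathcal X$ be the span of those eigenvectors of $G$ that lie in $\mathcal F$, and set

$$\mathcal U=\mathcal X\times\big(\mathcal T_e^{-1}S\mathcal X+\ker S^{\sf T}\big)\times\{0\}.\tag{9}$$

A similar subspace appears in [9, Part I] for analytic costs and equality constraints.

**Lemma II.3 (Structure of the Undamped Directions).**

(a) *Every continuous $C$-valued path $v_t$ satisfies $v_t^{\sf T}(dK_t+\Lambda Y_t\,dt)\le0$.*

(b) *There is $v_0\in\ker\Lambda$ such that $v_0+v\in C$ for all $v\in V$ with $|v|\le1$.*

(c) *We have $C\cap(-C)=\mathcal T^{1/2}\mathcal U$. If $\mathcal Z$ is the sum of a bounded set and a subspace, then $C=V=\mathcal T^{1/2}\mathcal U$.*

*Proof of Lemma II.3:* (a) For $a\in\Omega$, the path $e^{t\Lambda}a$ is a smooth noise-free solution. By (5) and maximality, $-\Lambda a\in A(a)$. For $v\in C$ and $s>0$, insert $(sv,-s\Lambda v)$ in (5) to get

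$$Y^{\sf T}dK-s\,v^{\sf T}(dK+\Lambda Y\,dt)\ge0.$$

Divide by $s$ and let $s\to\infty$. Riemann sums extend the result to continuous $v_t$.

(b) The cone $C$ has nonempty interior in $V$, so it contains the unit ball of $V$ centred at some $v_1$. The same is true of the balls centred at $e^{s\Lambda}v_1$, and at averages of these points. Take $v_0=\lim_{t\to\infty}t^{-1}\int_0^te^{s\Lambda}v_1\,ds$.

(c) The subspace $\mathcal U$ is invariant under the system

$$\mathcal T_x\dot\xi=-S^{\sf T}\theta,\qquad\mathcal T_e\dot\theta=S\xi.\tag{10}$$

Let $u=(\xi,\theta,0)$ solve (10) in $\mathcal U$. Translation by $\xi\in\mathcal F$ does not change $\partial f$, $g$ or $\partial g$, so $w^\star+u(t)$ solves (3) without noise. Since (10) is a rotation in the norm $|\cdot|_{\mathcal T}$, this solution is recurrent. Thus $\mathcal T^{1/2}\mathcal U\subset C\cap(-C)$.

Conversely, let $v\in C\cap(-C)$ and $u(t)=\mathcal T^{-1/2}e^{t\Lambda}v=(\xi,\theta,\theta_g)$. Then

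$$-s\mathcal T\dot u\in\mathcal M(w^\star+su)\quad\text{for all real }s,t.$$

The constraint $\nu_g\ge0$ forces $\theta_g\equiv0$. The $\nu_g$ rows then give $g(x^\star+s\xi)\le b_g$ for all $s$, so $g$ is constant on this line. The $\nu_e$ rows give $\mathcal T_e\dot\theta=S\xi$. The $x$ rows give $sp\in\partial\ell(x^\star+s\xi)$, where $\ell=L(\cdot,\nu^\star)$ and $p=-\mathcal T_x\dot\xi-S^{\sf T}\theta$.

From $u^{\sf T}\mathcal T\dot u=0$ we obtain $p^{\sf T}\xi=0$. Hence

$$\ell(x)\ge\ell(x^\star+s\xi)+s\,p^{\sf T}(x-x^\star)\quad\text{for all }x,s.$$

Take $x=x^\star$, which minimizes $\ell$. It follows that $\ell$ is constant on the line, so $\xi(t)\in\mathcal F$. Letting $s\to\pm\infty$ then gives $p=0$, because $\operatorname{dom}f$ has interior points.

So (10) holds and $\ddot\xi=-G\xi$. All $G^j\xi$ and $G^j\dot\xi$ therefore lie in $\mathcal F$, whence $\xi,\dot\xi\in\mathcal X$. Finally,

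$$\mathcal T_x^{-1}S^{\sf T}\theta=-\dot\xi\in\mathcal X\cap\operatorname{Im}G=G\mathcal X,$$

so $\theta\in\mathcal T_e^{-1}S\mathcal X+\ker S^{\sf T}$. This proves the first claim.

The points $sv_0$, $s\ge0$, are equilibria. If $\mathcal Z$ is a bounded set plus a subspace, so are the points $-sv_0$. Then $-v_0\in C$, and (b) gives $C=V$. $\square$

## III. $\mathcal H_2$ Performance of Saddle-Point Methods for Convex Programs

Removing from (1) the noise that enters along undamped directions leaves

$$H:=\tfrac12\|\Pi\,\mathcal T^{-1/2}B\|_F^2\le H_0 .$$

**Theorem III.1 (Saddle-Point Performance).** *Consider the dynamics (3) for any program (2) with a KKT point, from any initial state.*

(i) *We have $\limsup_{t\to\infty}\mathbb E\,\mathcal E(t)/t\le H$.*

(ii) *Suppose that $\mathcal Z$ is the sum of a bounded set and a subspace. Then $\Pi$ is the orthogonal projector onto $(\mathcal T^{1/2}\mathcal U)^\perp$, with $\mathcal U$ as in (9), and*

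$$\mathbb E\,\mathcal E(t)=Ht+O(1),\qquad \mathcal E(t)/t\to H\ \text{ almost surely}.$$

*In particular, $\mathcal J=H_0$ if $\mathcal U=\{0\}$.*

(iii) *Suppose that $t_c,t_b>0$ and that $W_b$ has full row rank. Then the following are equivalent:*

- (a) *$\mathcal J$ exists and equals $H_0$;*
- (b) *the dynamics (3) have a stationary distribution;*
- (c) *the noise-free limit set $\Omega$ is bounded;*
- (d) *$\mathcal Z$ is bounded and no eigenvector of $G$ lies in $\mathcal F$.*

*In that case the stationary distribution is unique, has a finite exponential moment, and is the limit in law of $w_t$. Moreover, $\mathbb E[\mathcal E(t+1)-\mathcal E(t)]\to H_0$.*

*Proof of Theorem III.1:* (i) Let $\mathcal E_\perp(t)=\int_0^t(\Pi Y)^{\sf T}dK$. Itô's formula gives

$$\mathcal E_\perp(t)=Ht+\tfrac12|\Pi y|^2-\tfrac12|\Pi Y_t|^2+\int_0^t(\Pi Y)^{\sf T}\sigma\,d\beta.\tag{11}$$

Since $|\Pi y|\le d_C(y)$ for every $y$, Lemma II.2 shows that for every program

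$$\mathbb E\,\mathcal E_\perp(t)=Ht+o(t).\tag{12}$$

It remains to bound $\mathcal E-\mathcal E_\perp=\int(PY)^{\sf T}dK$. Let $\lambda=\sup_{s\le t}d_C(Y_s)$. For $s\le t$, the point $PY_s\in V$ is within distance $\lambda$ of $C$. By Lemma II.3(b), $v_s:=PY_s+\lambda v_0\in C$.

The matrix $\Lambda$ is skew-symmetric, commutes with $P$, and annihilates $v_0$. Hence $v_s^{\sf T}\Lambda Y_s=0$. Applying Lemma II.3(a) path by path gives

$$\int_0^t(PY)^{\sf T}dK\le-\lambda\,v_0^{\sf T}K_t .$$

By Lemma II.2, $\mathbb E\lambda^2=o(t)$ and $\mathbb E|K_t|^2=\mathbb E|y+\sigma\beta_t-Y_t|^2=O(t)$. The right-hand side therefore has expectation $o(t)$, which proves (i).

(ii) By Lemma II.3(c), $C=V=\mathcal T^{1/2}\mathcal U$. Lemma II.3(a), applied to $\pm v$, gives $P\,dK=-\Lambda PY\,dt$. Consequently $\mathcal E=\mathcal E_\perp$.

Without noise, the same relation gives $P\phi_ty=e^{t\Lambda}Py$. Subtracting this isometric part from the nonexpansive flow yields

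$$|\Pi(\phi_ty-\phi_ty')|\le|\Pi(y-y')|.\tag{13}$$

The closed convex sets $\Omega$ and $\mathcal D$ contain $V$, so they are invariant under translation by $V$. Thus $\Pi\Omega=\Omega\cap V^\perp$. This set has trivial recession cone, so it lies in the ball of radius $R-2$ about $0$ for some $R>2$.

Choose $\tau>0$ with $\operatorname{dist}(\phi_\tau a,\Omega)\le1$ for all $a\in\mathcal D$ with $|a|\le R$. If $|\Pi y|\ge R$, compare $y$ with $a=R\,\Pi y/|\Pi y|\in\mathcal D$. By (13),

$$|\Pi\phi_\tau y|\le(|\Pi y|-R)+(R-1)=|\Pi y|-1.$$

Also $|\Pi\phi_ty|$ is nonincreasing, by (13) with $y'=0$. Hence $|\Pi\phi_{m\tau}y|\le\max\{|\Pi y|-m,R\}$ for every integer $m\ge1$.

Take $\alpha=1/(2\kappa\tau)$ and $m\ge36\kappa\tau$. At time $m\tau$, the second bound in (8) is at most $e^{\alpha m/2}$, so

$$\mathbb E\,e^{\alpha|\Pi Y_{m\tau}|}\le e^{-\alpha m/2}e^{\alpha|\Pi y|}+e^{\alpha(R+m/2)}.$$

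Iterate this drift inequality in the standard way (cf. [16]), and use (8) at intermediate times. We obtain

$$\sup_{t\ge0}\mathbb E\,e^{\alpha|\Pi Y_t|}<\infty.\tag{14}$$

Now (11) gives $\mathbb E\,\mathcal E(t)=Ht+O(1)$. The martingale in (11) has second moment $O(t)$, so it is $o(t)$ almost surely. By (8), (13) and (14), the variables $\sup_{j\le s\le j+1}|\Pi Y_s|$ have bounded fourth moments. The Borel–Cantelli lemma gives $|\Pi Y_t|^2=o(t)$ almost surely, which proves (ii).

(iii) Condition (c) is equivalent to $C=\{0\}$. It implies that $\mathcal Z$ is bounded, and that $\mathcal U=\{0\}$ by Lemma II.3(c). So (c) implies (d). Conversely, boundedness of $\mathcal Z$ forces $\ker S^{\sf T}=\{0\}$. Hence (d) gives $\mathcal U=\{0\}$, and then $C=\{0\}$ by the same lemma.

The matrix $\sigma$ has full row rank, so $H=H_0$ if and only if $C=\{0\}$. Thus (a) implies (c) by part (i), and (c) implies (a) by part (ii).

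Under (c), the bound (14) holds with $\Pi=I$. The process is Feller by nonexpansiveness, so the Krylov–Bogoliubov theorem gives (b).

If (c) fails, take a unit vector $v\in C$ and put $v_t=e^{t\Lambda}v$. Lemma II.3(a) gives $d(v_t^{\sf T}Y_t)\ge v_t^{\sf T}\sigma\,d\beta$, so

$$|Y_t|+|Y_0|\ge\int_0^tv_s^{\sf T}\sigma\,d\beta .$$

The right-hand side is a centred Gaussian variable whose variance tends to infinity. For a stationary solution the left-hand side would be tight, so (b) fails.

For the last claims we use an asymptotic coupling, as in [17]. Let $Y'$ start at $y'$ and solve (4) with the additional drift $\gamma(Y-Y')$, where $\gamma>0$. Then $|Y_t-Y_t'|\le e^{-\gamma t}|y-y'|$. The additional drift amounts to shifting $\beta$ by a process whose derivative has squared $L^2$ norm at most $\frac\gamma2\|\sigma^\dagger\|^2|y-y'|^2$.

By Girsanov's theorem and Pinsker's inequality, the law of $Y_t'$ is within $O(\sqrt\gamma)$ in total variation of the law of the unmodified solution from $y'$. Taking $\gamma=t^{-1/2}$ shows that $\mathbb E_y\varphi(Y_t)-\mathbb E_{y'}\varphi(Y_t)\to0$ for every bounded Lipschitz $\varphi$. Integrating in $y'$ against a stationary distribution proves convergence in law, and hence uniqueness. By (14), the limit has an exponential moment and $\mathbb E|Y_t|^2$ converges. The final claim follows from (11). $\square$

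The hypothesis of part (ii) holds under the usual constraint qualification: the minimizers form a nonempty bounded set, and some feasible point in the interior of $\operatorname{dom}f$ satisfies $g(x)<b_g$. The multipliers are then bounded modulo $\ker S^{\sf T}$.

Condition (d) holds for every program with bounded $\mathcal Z$ whose cost is strictly convex, or coercive, or restricted to $x\ge0$. It also holds for every program with bounded $\mathcal Z$ and no equality constraints. This includes linear programs, for which the noise-free algorithm may oscillate forever. The setting of [1, Theorem III.1] is the special case $n_g=0$ with $f$ a diagonal, positive definite quadratic.

The eigenvector test can fail. Take $f=\frac12(x_1-x_2)^2$, $c=0$, the constraint $x_1+x_2=0$, $\mathcal T_x=\mathrm{diag}(\tau_1,\tau_2)$, $t_c=1$ and $t_b=0$. Then $\mathcal J=\frac1{2\tau_1}+\frac1{2\tau_2}$ if $\tau_1\ne\tau_2$. If $\tau_1=\tau_2$, an undamped oscillation stores part of the noise energy, and $\mathcal J=\frac1{2\tau_1}$.

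### A. Duality Gap and Mean-Square Error

The dissipated energy can be converted into more familiar quantities.

**Corollary III.2 (Duality Gap and Extremality of Quadratic Costs).** *Let $Q\succeq0$.*

(a) *Let $h$ be linear and $f=\frac12|x|_Q^2$, either on $\mathbb R^{n_x}$ or restricted to $x\ge0$. Let $\Gamma(w)=|x|_Q^2+c^{\sf T}x+\nu^{\sf T}W_bb$ be the primal objective minus the dual objective. If $\mathcal Z$ is as in Theorem III.1(ii), then $\frac1t\mathbb E\int_0^t\Gamma(w_s)\,ds\to H$.*

(b) *If $f-\frac12|x|_Q^2$ is convex, then for any constraints*

$$\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^t|x_s-x^\star|_Q^2\,ds\le H\le H_0 .$$

(c) *If $f$ is differentiable, $\frac12|x|_Q^2-f$ is convex, $n_g=0$, and $\mathcal Z$ is as in Theorem III.1(ii), then the lower limit of the same average is at least $H$.*

*Proof of Corollary III.2:* (a) Here $\mathcal M$ is the sum of an affine map $F$ and the normal cone of a closed convex cone, and $w^{\sf T}F(w)=\Gamma(w)$. Test (5), in the original coordinates, with $a_t=(1\pm\epsilon)w_t$ and $p_t=F(a_t)$. Letting $\epsilon\to0$ gives $w^{\sf T}dk=\Gamma(w)\,dt$. Hence $\mathcal E(t)=\int_0^t\Gamma\,ds-w^{\star\sf T}k_t$, and $\mathbb E|k_t|=O(\sqrt t)$.

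(b) With $\hat Q=\mathrm{blkdiag}(Q,0)$, the operator $\mathcal M_1=\mathcal M-\hat Q$ is maximal monotone. The solution of the inclusion for $\mathcal M_1$ with the added drift $-\hat Qw$ also solves (3), so by uniqueness it equals $w$. Testing it with the point $(w^\star,-\hat Qw^\star)$ of the graph of $\mathcal M_1$ gives $d\mathcal E\ge|x-x^\star|_Q^2\,dt$. Now apply Theorem III.1(i).

(c) By (7), $d\mathcal E\le|x-x^\star|_Q^2\,dt$. Apply Theorem III.1(ii). $\square$

For example, a standard-form linear program with nonempty bounded primal and dual solution sets has mean duality gap exactly $H_0$.

The linear-quadratic problem attains both (b) and (c). It is a best case, as suggested in [1], among equality-constrained programs with *at most* its curvature and $\mathcal U=\{0\}$. Among programs with *at least* its curvature it is the worst case, even when hard constraints are allowed.

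### B. Programs with a Ray of KKT Points

One would like to have $\mathcal J=H$ for every program. This is true of the transverse part of the energy, by (12), but it is false for $\mathcal E$ itself.

**Proposition III.3 (Necessity of a Hypothesis on the KKT Set).** *Consider minimizing $0$ over $x\in\mathbb R$ subject to $g(x)\le0$, where*

$$g(x)=\exp\int_1^{|x|}\frac{p(s)}{s}\,ds .$$

*Let $\mathcal T=I$, $t_c=1$, $t_b=0$ and $w_0=w^\star=0$. In both cases below, $g$ is convex, $\mathcal Z=C=\{0\}\times\mathbb R_+$, and $H=\frac12$.*

(a) *If $p>1$ is constant, then $\mathcal J=\frac12(1-1/p)$.*

(b) *If $p(s)=3+\sin\log\log\log(e^e+1/s)$, then $\mathbb E\,\mathcal E(t)/t$ has lower limit $\frac14$ and upper limit $\frac38$.*

*Proof of Proposition III.3:* In case (b) we have $2\le p\le4$ and $|sp'(s)|\le1$. So $g''=(p^2-p+sp')g/s^2>0$ for $s>0$, and $s^4\le g(s)\le s^2$ on $[0,1]$.

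In both cases the dynamics are $dx=-\nu g'(x)\,dt-d\beta$ and $d\nu=g(x)\,dt$. On a recurrent noise-free orbit, the nondecreasing variable $\nu$ is constant, so $x=0$. This identifies $\Omega$ and $C$. Since $xg'(x)=p(|x|)g(x)$,

$$d\mathcal E_\perp=\nu xg'(x)\,dt\ge0,\qquad d\mathcal E=\big(1-1/p(|x|)\big)\,d\mathcal E_\perp .$$

Part (a) now follows from (12).

For (b), Itô's formula gives $\mathbb E|w_t|^2\le t$, so $\mathbb E\nu_t\le\sqrt t$. Let $r=t^{-1/16}$ with $t\ge1$. Applying Itô's formula to $((|x|-r)^+)^2$ gives

$$\mathbb E\int_0^t\mathbf 1_{\{|x|\ge2r\}}\,d\mathcal E_\perp\le\mathbb E\int_0^t\mathbf 1_{\{|x|>r\}}\,ds\le\frac{\mathbb E\nu_t}{g(r)}\le t^{3/4}.$$

The region $|x|\le1/t$ contributes at most $4t^{-2}\cdot t^{3/2}$. On the remaining range $1/t<|x|<2r$ we have $p(|x|)=p(1/t)+o(1)$ uniformly. By (12),

$$\mathbb E\,\mathcal E(t)/t=\tfrac12\big(1-1/p(1/t)\big)+o(1).$$

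As $t\to\infty$, $p(1/t)$ oscillates between $2$ and $4$. $\square$

Letting $p\to\infty$ in (a) shows that the bound in Theorem III.1(i) is the best possible in terms of $C$, $\mathcal T$ and $B$.

## IV. Performance of Augmented Saddle-Point Methods

Augmentation adds $\frac\rho2|Sx-b_e|^2$ to the Lagrangian, with $\rho\ge0$. For $f=\frac q2|x|^2$, $n_g=0$, $\mathcal T_x=\bar\tau_xI$, scalar $\mathcal T_\nu$ and $t_b=0$, it is shown in [1, Theorem III.4] that the steady-state value of $q\,\mathbb E|x-x^\star|^2$ is

$$\frac{t_c^2}{2\bar\tau_x}\Big(n_x-n_r+\sum_{i=1}^{n_r}\frac{q}{q+\rho\sigma_i^2}\Big),\tag{15}$$

where $\sigma_i$ are the singular values of the full-row-rank matrix $S$.

When $n_r<n_x$, the bound on $\mathbb E|x-x^\star|^2$ from Corollary III.2(b) does not improve with $\rho$, because it sees only the smallest curvature. The next result uses the whole spectrum. It is an analogue of the Brascamp–Lieb variance inequality [18] for dynamics that are neither reversible nor strongly monotone.

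**Theorem IV.1 (Worst-Case Variance).** *Let $t_b=0$, let $f-\frac12|x|_Q^2$ be convex, and suppose that $Q_\rho:=Q+\rho S^{\sf T}S\succ0$. For any $g$, any $\mathcal T$, any initial state and every $t>0$, the augmented dynamics satisfy*

$$\frac1t\int_0^t\mathrm{Tr}\,\mathrm{Cov}(x_r)\,dr\le\frac{t_c^2}{2}\mathrm{Tr}\big(\mathcal T_x^{-1}Q_\rho^{-1}\big).\tag{16}$$

*Proof of Theorem IV.1:* The augmented dynamics are (3) for the cost $f+\frac\rho2|Sx-b_e|^2$. So $A=A_1+D$, where $A_1$ is maximal monotone and $D=\mathrm{blkdiag}(\mathcal T_x^{-1/2}Q_\rho\mathcal T_x^{-1/2},0)$.

First suppose that $A_1$ is any smooth monotone map with bounded derivatives. Let $\Phi(r,s)$ be the transition matrix of the linearization $-\nabla A(Y_r)$. Since $\nabla A+\nabla A^{\sf T}\succeq2D$,

$$\partial_r(\Phi^{\sf T}\Phi)\preceq-2\Phi^{\sf T}D\Phi,\qquad\partial_s(\Phi\Phi^{\sf T})\succeq2\Phi D\Phi^{\sf T}.$$

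Let $\Xi=\mathcal T_x^{-1/2}\Phi_{xx}\mathcal T_x^{-1/2}$, where $\Phi_{xx}$ is the upper-left block of $\Phi$. Integrating gives the pathwise bounds

$$\int_s^t\Xi^{\sf T}Q_\rho\Xi\,dr\preceq\tfrac12\mathcal T_x^{-1},\qquad\int_0^r\Xi Q_\rho\Xi^{\sf T}\,ds\preceq\tfrac12\mathcal T_x^{-1}.\tag{17}$$

The Malliavin derivative of $x_r$ at time $s$ is $-t_c\Xi(r,s)$. The Gaussian Poincaré inequality, a consequence of the Clark–Ocone formula [19], therefore gives

$$\mathrm{Tr}\,\mathrm{Cov}(x_r)\le t_c^2\,\mathbb E\int_0^r\|\Xi(r,s)\|_F^2\,ds .$$

Now $\|\Xi\|_F^2$ is the Frobenius inner product of $Q_\rho^{1/2}\Xi Q_\rho^{-1/2}$ and $Q_\rho^{-1/2}\Xi Q_\rho^{1/2}$. Hence

$$\|\Xi\|_F^2\le\tfrac12\mathrm{Tr}(Q_\rho^{-1}\Xi^{\sf T}Q_\rho\Xi)+\tfrac12\mathrm{Tr}(Q_\rho^{-1}\Xi Q_\rho\Xi^{\sf T}).$$

Integrate over $0\le s\le r\le t$, applying one bound of (17) to each term. This proves (16) in the smooth case.

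A Lipschitz monotone $A_1$ is a uniform limit of its mollifications, and the solutions converge by Gronwall's lemma. For general $A_1$, the solutions obtained from its Yosida approximations converge in law to $Y$ [20]. Variance is lower semicontinuous under convergence in law, so Fatou's lemma preserves (16) in both limits. $\square$

For $Q=qI$ and $\mathcal T_x=\bar\tau_xI$, the right-hand side of (16), multiplied by $q$, equals (15). Thus (15) is the exact worst-case long-run variance, weighted by $q$, over all $q$-strongly convex costs, all convex inequality constraints and all dual time constants. Note that (16) measures fluctuations about the mean, which for nonlinear problems need not be $x^\star$.

## V. Application to Resource Allocation Problems

Consider minimizing $\sum_{i=1}^nf_i(x_i)$ subject to $\sum_ix_i=\sum_id_i$, with the demands $d$ in the role of $b$. Each $f_i$ is closed and convex on an interval with nonempty interior, and is not affine on all of $\mathbb R$. Piecewise linear costs with capacity limits are allowed. Assume that the minimizers form a nonempty bounded set, and that the total demand is interior to $\sum_i\operatorname{dom}f_i$. The multipliers then form a nonempty bounded interval. We take uniform time constants for each type of variable.

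In the centralized algorithm, $S=W_b=\mathbf 1_n^{\sf T}$ and $\mathcal F=\{0\}$. Theorem III.1(ii) gives

$$\mathcal J_{\rm cent}=\frac{t_c^2n}{2\bar\tau_x}+\frac{t_b^2n}{2\bar\tau_\nu}.$$

The distributed algorithm of [1] uses the constraint $x-E\delta=d$, where $E$ is the incidence matrix of a graph and $\delta$ collects the edge variables. There the graph is a tree. We allow any connected graph with $m$ edges.

Here $S=[I\ \ {-E}]$, $W_b=I$ and $\mathcal F=\{0\}\times\mathbb R^m$. The KKT set is bounded modulo the cycle space $\ker E$. The $x$ component of $G(0,\delta)$ is a nonzero multiple of $E\delta$, so $\mathcal U=\{0\}\times\ker E\times\{0\}$. With noise of strength $t_c$ on every primal equation, and $\dim\ker E=m-n+1$, we find

$$\mathcal J_{\rm dist}=\frac{t_c^2}{2}\Big(\frac n{\bar\tau_x}+\frac{n-1}{\bar\tau_\delta}\Big)+\frac{t_b^2n}{2\bar\tau_\nu}.$$

Neither value depends on the costs, the capacity limits or the graph. For demand noise alone ($t_c=0$, $t_b=1$), both equal $n/(2\bar\tau_\nu)$. The agreement between these two implementations found in [1, Table I] therefore extends to all such problems.

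## VI. Conclusions

We have shown that the $\mathcal H_2$ formula (1) is an energy balance which holds far beyond the linear-quadratic setting. Under nondegenerate noise it is exact precisely when the algorithm has a steady state, and this can be decided from the KKT set and the flat directions of the program. Apart from the explicit description of $C$, the arguments use only maximal monotonicity, so they also apply to regularized Lagrangians and monotone games.

Two limitations remain. When the KKT set is not bounded modulo a subspace, we have only the sharp upper bound and the identity (12), and Proposition III.3 rules out a general formula. Theorem IV.1 covers disturbances in the cost only; the worst case under constraint disturbances is open, as are the effects of discretization and delays.
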